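\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\hf}{\mathsf{hf}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}

\title{The half-factoriality index of transfer Krull monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Krull monoids, half-factorial sets, sets of lengths, minimal distances, zero-sum sequences, cross number}

\subjclass[2020]{11B30, 11R27, 13A05, 13F05, 20M13}

\begin{abstract}
Let $H$ be a transfer Krull monoid over an abelian group $G$ with $|G| \ge 3$, for instance the multiplicative monoid of a ring of algebraic integers with class group $G$. The half-factoriality index $\hf (H)$ is the least $N$ such that, whenever $a^N$ has only one factorization length, the same holds for all powers of $a$. Gao, Liu, Tringali, and Zhong showed that $\exp (G) \le \hf (H) \le \frac32 (\exp (G)-1)$, and they found the exact value for cyclic groups and for groups of exponent at most six. We prove that $\hf (H) = \exp (G)$ for all $G$. We also determine the exponents for which the half-factoriality of a finite set $G_0 \subset G$ is decided by the single sequence $\prod_{g \in G_0} g^{\ord (g)}$, and we bound, in terms of rank and exponent, the power of $a$ which reveals the minimal distance attached to $a$.
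\end{abstract}

\maketitle

\medskip
\section{Introduction and Main Results} \label{1}
\medskip

Let $H$ be a transfer Krull monoid over an abelian group $G$. The basic examples are Krull monoids with class group $G$ having prime divisors in all classes, and in particular rings of integers of number fields (definitions are recalled in Section \ref{2}). For $a \in H$, the set of lengths $\mathsf L (a)$ consists of all $k$ such that $a$ is a product of $k$ irreducible elements, with $\mathsf L (a) = \{0\}$ for units. By a theorem going back to Carlitz \cite{Ca60}, all these sets are singletons precisely when $|G| \le 2$.

Suppose that $|G| \ge 3$, and consider the powers of a fixed element $a$. It may happen that each of them has a single factorization length. For commutative $H$, this says that the monoid $[\![a]\!]$ of all divisors of powers of $a$ is half-factorial. It may also happen that the first few powers have a single length and later ones do not. Gao, Liu, Tringali, and Zhong \cite{GLTZ} asked how many powers have to be inspected to tell these two cases apart. They introduced the {\it half-factoriality index} $\hf (H) \in \N \cup \{\infty\}$, which is the infimum of all $N \in \N$ with the following property.
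\begin{enumerate}
\item[] If $a \in H$ and $|\mathsf L (a^N)| = 1$, then $|\mathsf L (a^m)| = 1$ for all $m \in \N$.
\end{enumerate}
They proved (\cite[Theorem 1.2]{GLTZ}) that $\hf (H)$ is finite if and only if the exponent $\exp (G)$ is finite, that in this case
\[
\exp (G) \le \hf (H) \le \frac32 \big( \exp (G) - 1 \big) \,,
\]
and that $\hf (H) = \exp (G)$ if $G$ is cyclic or $\exp (G) \le 6$. The value of the index for the remaining groups was left open, and we are not aware of any later improvement. Our main result determines it for all groups.

\smallskip
\begin{theorem} \label{1.1}
Let $H$ be a transfer Krull monoid over an abelian group $G$ with $|G| \ge 3$. Then
\[
\hf (H) = \exp (G) \,.
\]
Moreover, if $n = \exp (G)$ is finite and some power of $a \in H$ has more than one factorization length, then $|\mathsf L (a^N)| \ge 1 + \lfloor N/n \rfloor$ for all $N \in \N$, and there is an element $a$ for which equality holds for all $N$.
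\end{theorem}

Questions on sets of lengths in $H$ reduce to questions on zero-sum sequences over subsets $G_0 \subset G$. By \cite[Theorem 1.1]{GLTZ}, a finite set $G_0$ of torsion elements is half-factorial as soon as the sequence $\prod_{g \in G_0} g^{2 \ord (g)}$ has a single length. The next theorem shows that one half of this sequence may be replaced by an arbitrary zero-sum sequence with support $G_0$, and it determines the exponents for which that half may be dropped.

\smallskip
\begin{theorem} \label{1.2}
For a nonempty subset $G_0$ of a finite abelian group, we set $P (G_0) = \prod_{g \in G_0} g^{\ord (g)}$.
\begin{enumerate}
\item Let $S$ be any zero-sum sequence with $\supp (S) = G_0$. Then $G_0$ is half-factorial if and only if $|\mathsf L \big( S \cdot P (G_0) \big)| = 1$.

\smallskip
\item For an integer $n \ge 2$, the following statements are equivalent{\rm \,:}
      \begin{enumerate}
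      \item In every finite abelian group of exponent $n$, each nonempty subset $G_0$ with $|\mathsf L \big( P (G_0) \big)| = 1$ is half-factorial.
      \item $n \in \{2,3,4,6\}$.
      \end{enumerate}
\end{enumerate}
\end{theorem}

For $a \in H$, let $d (a)$ be the greatest common divisor of all distances occurring in the sets $\mathsf L (a^m)$ with $m \in \N$, where $\gcd \emptyset = 0$. If $H$ is commutative and $d (a) \ne 0$, then $d (a)$ is the minimal distance of $[\![a]\!]$. For finite $G$, the nonzero values $d (a)$ make up the set of minimal distances $\Delta^* (G)$, which governs the structure of long sets of lengths (see \cite[Section 6.8]{GHK} and \cite{GZ16, GZ17, PS}). Theorem \ref{1.1} says that the power $a^{\exp (G)}$ decides whether $d (a)$ vanishes. Our third result gives a power which determines its value.

\smallskip
\begin{theorem} \label{1.3}
Let $H$ be a transfer Krull monoid over a finite abelian group $G$ of exponent $n \ge 2$ and rank $r$. Then
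\[
d (a) = \gcd \Delta \big( \mathsf L (a^N) \big) \quad \text{for all $a \in H$ and all} \quad N \ge \max \Big\{ n, \Big\lfloor \frac{2rn}{r+1} \Big\rfloor - 1 \Big\} \,.
\]
In particular, if $G$ is cyclic, then $N = n$ suffices.
\end{theorem}

The bound is best possible for cyclic groups of order at least three (by Theorem \ref{1.1}) and for $C_5^3$, and in general it cannot be replaced by $n$ (Proposition \ref{4.2}). We do not know whether it is best possible for other groups.

The upper bound in \cite{GLTZ} is obtained from a relation which involves a power of an atom $A$ with cross number $\mathsf k (A) < 1$. This power need not divide $S^{\exp (G)}$, where $S$ is the zero-sum sequence under consideration, and this causes the factor $3/2$. We multiply by $A$ one step at a time, and before each step we shift all multiplicities, modulo the orders of the elements, by a suitable power of $S$. The proportion of unsuitable shifts turns out to be smaller than $\mathsf k (A)$, so that a suitable one always exists.

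Section \ref{2} contains the background. In Section \ref{3} we carry out the shifting argument and study generators of small support. The three theorems are proved in Section \ref{4}, together with the examples which show their limits.

\medskip
\section{Background on transfer Krull monoids and half-factorial sets} \label{2}
\medskip

We use the notation of \cite{GHK}. Thus $\N$ is the set of positive integers, $\N_0 = \N \cup \{0\}$, and $[a,b]$ is the set of integers between $a$ and $b$, both included. For a finite set $L \subset \Z$, we write $\Delta (L)$ for the set of differences of consecutive elements of $L$. The rank of a finite abelian group is its minimal number of generators, and $C_n$ is a cyclic group of order $n$.

Let $G$ be an additive abelian group and $G_0 \subset G$. A {\it sequence} over $G_0$ is an element $S = \prod_{g \in G_0} g^{\mathsf v_g (S)}$ of the free abelian monoid with basis $G_0$. Its support is $\supp (S) = \{ g \in G_0 \mid \mathsf v_g (S) > 0 \}$, and $S$ is a {\it zero-sum sequence} if $\sum_{g \in G_0} \mathsf v_g (S) g = 0$. The zero-sum sequences form a monoid $\mathcal B (G_0)$, in which $C$ divides $B$ if and only if $\mathsf v_g (C) \le \mathsf v_g (B)$ for all $g \in G_0$. We denote its set of atoms by $\mathcal A (G_0)$, and we call $G_0$ {\it half-factorial} if $|\mathsf L (B)| = 1$ for all $B \in \mathcal B (G_0)$. If $G$ is a torsion group, then
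\[
\mathsf k (S) = \sum_{g \in G_0} \frac{\mathsf v_g (S)}{\ord (g)}
\]
is the {\it cross number} of $S$. It is additive on products, and each $g^{\ord (g)}$ is an atom of cross number one. We refer to these atoms as {\it pure}.

A monoid $H$ is a {\it transfer Krull monoid} over $G$ if it admits a weak transfer homomorphism to $\mathcal B (G)$ in the sense of \cite[Definition 2.1]{BS}. Such monoids need not be commutative, and examples are listed in \cite{Ge16}. All we need about them is contained in the following proposition.

\medskip
\begin{proposition} \label{2.1}~

\begin{enumerate}
\item A commutative Krull monoid with class group $G$ having prime divisors in all classes is a transfer Krull monoid over $G$.

\smallskip
\item If $H$ is a transfer Krull monoid over $G$, then there is a surjective homomorphism $\theta \colon H \to \mathcal B (G)$ with $\mathsf L (a) = \mathsf L \big( \theta (a) \big)$ for all $a \in H$.
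\end{enumerate}
\end{proposition}

\begin{proof}
1. See \cite[Theorem 3.4.10]{GHK}.

2. A weak transfer homomorphism preserves sets of lengths by \cite[Lemma 2.7]{BS}. It is surjective because $\mathcal B (G)$ has no nontrivial units.
\end{proof}

The next lemma is \cite[Proposition 3.1.1]{GLTZ}. We include the short argument.

\medskip
\begin{lemma} \label{2.2}
Let $G_0$ be a nonempty subset of a finite abelian group such that $\mathsf k (A) \ge 1$ for all $A \in \mathcal A (G_0)$. If $|\mathsf L \big( P (G_0) \big)| = 1$, then $G_0$ is half-factorial.
\end{lemma}

\begin{proof}
The factorization of $P (G_0)$ into pure atoms has length $|G_0| = \mathsf k \big( P (G_0) \big)$. Every atom divides $P (G_0)$, and a factorization containing an atom of cross number larger than one would have length smaller than $\mathsf k \big( P (G_0) \big)$. Hence all atoms have cross number one, and $\mathsf L (B) = \{ \mathsf k (B) \}$ for all $B \in \mathcal B (G_0)$.
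\end{proof}

Let $G$ be a torsion group and $d \in \N_0$. We say that $C \in \mathcal B (G_0)$ is {\it $d$-uniform} if $\mathsf L (C)$ lies in a single coset of $d \Z$. In particular, $C$ is $0$-uniform if and only if $|\mathsf L (C)| = 1$. For a $d$-uniform sequence $C$, we define its {\it defect}
\[
\delta (C) = \ell - \mathsf k (C) + d \Z \in \Q / d \Z \,, \quad \text{where} \quad \ell \in \mathsf L (C) \,.
\]
Pure atoms have defect zero. If $C_1, C_2 \in \mathcal B (G_0)$ and $C_1 C_2$ is $d$-uniform, then the inclusion $\mathsf L (C_1) + \mathsf L (C_2) \subset \mathsf L (C_1 C_2)$ shows that $C_1$ and $C_2$ are $d$-uniform and that
\begin{equation} \label{add}
\delta (C_1 C_2) = \delta (C_1) + \delta (C_2) \,.
\end{equation}

\medskip
\section{Defects on the group of relations} \label{3}
\medskip

\centerline{\it In this section, $G$ is a finite abelian group of exponent $n$ and rank $r$,}
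\centerline{\it $G_0 \subset G$ is a nonempty subset, and $n_g = \ord (g)$ for each $g \in G_0$.}

\medskip
We consider the finite group
\[
\Gamma = \Gamma (G_0) = \Big\{ (x_g)_{g \in G_0} \in \bigoplus_{g \in G_0} \Z / n_g \Z \ \Big| \ \sum_{g \in G_0} x_g g = 0 \Big\}
\]
and the homomorphism $\mathcal B (G_0) \to \Gamma$ given by $C \mapsto [C] = ( \mathsf v_g (C) + n_g \Z )_{g \in G_0}$. For $x \in \Gamma$, let $R_x \in \mathcal B (G_0)$ be the unique sequence with
\[
[R_x] = x \quad \text{and} \quad \mathsf v_g (R_x) \in [0, n_g - 1] \quad \text{for all} \ g \in G_0 \,.
\]
Every $C \in \mathcal B (G_0)$ is the product of $R_{[C]}$ and of pure atoms. Thus \eqref{add} implies that
\begin{equation} \label{red}
\delta (C) = \delta (R_{[C]}) \quad \text{whenever $C$ is $d$-uniform} \,.
\end{equation}

In Lemmas \ref{3.1} and \ref{3.2}, we fix $d \in \N_0$ and $S, B \in \mathcal B (G_0)$ such that
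\begin{equation} \label{hyp}
\begin{gathered}
\supp (S) = G_0 \,, \qquad B \ \text{is $d$-uniform} \,, \\
\text{and} \quad \mathsf v_g (B) \ge \mathsf v_g (S) + n_g - 1 \quad \text{for all} \ g \in G_0 \,.
\end{gathered}
\end{equation}
Then $R_x S$ divides $B$ for every $x \in \Gamma$, and hence we may define
\[
f \colon \Gamma \to \Q / d \Z \quad \text{by} \quad f (x) = \delta (R_x) \,.
\]
We set $s = [S]$ and
\[
\Gamma_f = \{ y \in \Gamma \mid f (x+y) = f (x) + f (y) \ \text{for all} \ x \in \Gamma \} \,.
\]
Given $x, y \in \Gamma$ and $g \in G_0$, we say that $i \in [0, n-1]$ is {\it blocked at $g$} for the pair $(x,y)$ if
\[
\mathsf v_g (R_{x+is}) + \mathsf v_g (R_y) > \mathsf v_g (B) \,.
\]
This can only happen for $g \in \supp (R_y)$.

\medskip
\begin{lemma} \label{3.1}~

\begin{enumerate}
\item $\Gamma_f$ is a subgroup of $\Gamma$ containing $s$, and the restriction of $f$ to $\Gamma_f$ is a homomorphism.

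\smallskip
\item Let $y \in \Gamma$. If for every $x \in \Gamma$ there is an $i \in [0, n-1]$ which is not blocked at any $g \in G_0$ for the pair $(x,y)$, then $y \in \Gamma_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Since $f (0) = 0$, we have $0 \in \Gamma_f$. If $y, y' \in \Gamma_f$, then
\[
f (x+y+y') = f (x) + f (y) + f (y') = f (x) + f (y+y') \quad \text{for all} \ x \in \Gamma \,.
\]
Thus $\Gamma_f$ is closed under addition, and being finite, it is a subgroup. By definition, $f$ is additive on it. For every $x \in \Gamma$, the sequence $R_x S$ divides $B$, so that \eqref{add} and \eqref{red} give $f (x+s) = \delta (R_x S) = f (x) + f (s)$.

2. Let $x \in \Gamma$ and choose $i$ accordingly. Then $R_{x+is} R_y$ divides $B$, whence
\[
f (x+is+y) = \delta (R_{x+is} R_y) = f (x+is) + f (y) \,.
\]
Since $is \in \Gamma_f$, the left side equals $f (x+y) + f (is)$ and the right side equals $f (x) + f (is) + f (y)$.
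\end{proof}

The following lemma is the key step.

\medskip
\begin{lemma} \label{3.2}
If $y \in \Gamma$ and $\mathsf k (R_y) \le 1$, then $y \in \Gamma_f$.
\end{lemma}

\begin{proof}
We may suppose that $y \ne 0$. Let $x \in \Gamma$ and $g \in \supp (R_y)$, and set
\[
l = \mathsf v_g (R_y) \,, \quad v = \mathsf v_g (S) \ge 1 \,, \quad \text{and} \quad \gamma = \gcd (v, n_g) \le v \,.
\]
We count the $i \in [0, n-1]$ which are blocked at $g$ for $(x,y)$. As $i$ runs through $[0, n-1]$, the number $t = \mathsf v_g (R_{x+is})$ runs through those elements of $[0, n_g - 1]$ which lie in a fixed residue class modulo $\gamma$, and it takes each of these values $n \gamma / n_g$ times. If $i$ is blocked at $g$, then \eqref{hyp} implies that
\[
n_g + v - l \le t \le n_g - 1 \,.
\]
This is impossible for $l \le v$. For $l > v$, it confines $t$ to an interval of $l-v$ integers, of which at most
\[
\Big\lceil \frac{l-v}{\gamma} \Big\rceil \le \frac{l - v + \gamma - 1}{\gamma} \le \frac{l-1}{\gamma}
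\]
lie in the given residue class. In both cases, at most $n (l-1)/n_g$ values of $i$ are blocked at $g$. Therefore the number of $i$ which are blocked at some element is at most
\[
n \sum_{g \in \supp (R_y)} \frac{\mathsf v_g (R_y) - 1}{n_g} < n \, \mathsf k (R_y) \le n \,,
\]
and Lemma \ref{3.1}.2 applies.
\end{proof}

\medskip
\begin{proposition} \label{3.3}
Let $S, B \in \mathcal B (G_0)$ with $\supp (S) = G_0$ and $\mathsf v_g (B) \ge \mathsf v_g (S) + n_g - 1$ for all $g \in G_0$. If $|\mathsf L (B)| = 1$, then $G_0$ is half-factorial. In particular, $G_0$ is half-factorial if $|\mathsf L (S^N)| = 1$ for some $N \ge \max \{ n_g \mid g \in G_0 \}$.
\end{proposition}

\begin{proof}
Condition \eqref{hyp} holds with $d = 0$. By Lemma \ref{3.1}.1, $f$ induces a homomorphism from the finite group $\Gamma_f$ to $\Q$, and hence $f$ vanishes on $\Gamma_f$.

Assume that there is an $A \in \mathcal A (G_0)$ with $\mathsf k (A) < 1$. Then $A = R_{[A]}$, and $[A] \in \Gamma_f$ by Lemma \ref{3.2}. Thus
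\[
0 = f ([A]) = \delta (A) = 1 - \mathsf k (A) > 0 \,,
\]
a contradiction. So all atoms have cross number at least one. Since $P (G_0)$ divides $B$, it has a single length, and $G_0$ is half-factorial by Lemma \ref{2.2}.

For the last statement, note that $N \mathsf v_g (S) \ge n_g \mathsf v_g (S) \ge \mathsf v_g (S) + n_g - 1$ for all $g \in G_0$.
\end{proof}

For $d > 0$ it is not enough to control the atoms of small cross number, and we need a generating set of $\Gamma$. The following lemma is a variant of \cite[Lemma 3.3]{GZ17}, and the prime-by-prime argument in its proof is due to Geroldinger and Zhong.

\medskip
\begin{lemma} \label{3.4}
The group $\Gamma$ is generated by the elements $y$ with $|\supp (R_y)| \le r+1$.
\end{lemma}

\begin{proof}
We use induction on $|G_0|$, the case $|G_0| \le r+1$ being trivial. Choose $g \in G_0$, set $K = \langle G_0 \setminus \{g\} \rangle$, and let $e$ be the order of $g + K$ in $G/K$. Then the $g$-coordinate of every element of $\Gamma$ is a multiple of $e + n_g \Z$.

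Let $p$ be a prime dividing $n_g$. Since $K/pK$ has dimension at most $r$ over $\F_p$, there is a set $E_p \subset G_0 \setminus \{g\}$ with $|E_p| \le r$ and $K = \langle E_p \rangle + pK$. The index $t_p = (K \colon \langle E_p \rangle)$ is prime to $p$, and $t_p e g \in \langle E_p \rangle$. Hence there is a $y_p \in \Gamma$ with $g$-coordinate $t_p e + n_g \Z$ and $\supp (R_{y_p}) \subset E_p \cup \{g\}$.

The integer $n_g$ and the integers $t_p$ have no common prime divisor. Thus some integral linear combination of the $y_p$ has $g$-coordinate $e + n_g \Z$. It follows that $\Gamma$ is generated by the $y_p$ and by the subgroup $\Gamma (G_0 \setminus \{g\})$, to which the induction hypothesis applies.
\end{proof}

\medskip
\begin{proposition} \label{3.5}
Let $d \in \N_0$, let $S \in \mathcal B (G_0)$ with $\supp (S) = G_0$, and let $N \ge \max \{ n, \lfloor 2rn/(r+1) \rfloor - 1 \}$. If $S^N$ is $d$-uniform, then every $C \in \mathcal B (G_0)$ is $d$-uniform.
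\end{proposition}

\begin{proof}
Since $N \ge n$, Condition \eqref{hyp} holds with $B = S^N$. We start with the following assertion.

\begin{enumerate}
\item[{\bf A.}\,] If $y \in \Gamma$ and $|\supp (R_y)| \le r+1$, then $y \in \Gamma_f$.
\end{enumerate}

{\it Proof of \,{\bf A}}.\, We have $\supp (R_{-y}) = \supp (R_y)$. Let $g$ be an element of this set. If $\mathsf v_g (S) \ge 2$ or $n_g < n$, then $\mathsf v_g (B) \ge 2 n_g$, and nothing is blocked at $g$. Suppose that $\mathsf v_g (S) = 1$ and $n_g = n$, and set $l = \mathsf v_g (R_y) \in [1, n-1]$ and $c = N - n + 1 \ge 1$. For every $x \in \Gamma$, the map $i \mapsto \mathsf v_g (R_{x+is})$ is a permutation of $[0, n-1]$. Hence the numbers of $i$ blocked at $g$ for the pairs $(x,y)$ and $(x,-y)$ are
\[
\max \{ 0, l - c \} \quad \text{and} \quad \max \{ 0, n - l - c \} \,,
\]
respectively. These numbers do not depend on $x$. Since $N > 2rn/(r+1) - 2$, their sum is at most
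\[
\max \{ 0, n - 1 - c \} = \max \{ 0, 2n - 2 - N \} < \frac{2n}{r+1} \,.
\]
Adding up over all $g \in \supp (R_y)$, we get a total smaller than $2n$. So there is a $z \in \{ y, -y \}$ such that, for every $x \in \Gamma$, fewer than $n$ values of $i$ are blocked at some element for $(x,z)$. Lemma \ref{3.1} implies that $z \in \Gamma_f$, and hence $y \in \Gamma_f$. \hfill $\square$\,(Proof of {\bf A})

\smallskip
By {\bf A} and Lemma \ref{3.4}, we have $\Gamma_f = \Gamma$, so that $f$ is a homomorphism. Every atom $A$ is $d$-uniform, and $f ([A]) = 1 - \mathsf k (A) + d \Z$ by \eqref{red}. If $C = A_1 \cdot \ldots \cdot A_{\ell}$ with atoms $A_1, \ldots, A_{\ell}$, then
\[
\ell - \mathsf k (C) + d \Z = \sum_{\nu=1}^{\ell} f ([A_{\nu}]) = f ([C]) \,.
\]
Thus $\ell + d \Z$ depends only on $C$.
\end{proof}

\medskip
\section{Proofs of the Main Results and examples} \label{4}
\medskip

\begin{proof}[Proof of Theorem \ref{1.1}]
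If $\exp (G)$ is infinite, then so is $\hf (H)$ by \cite[Theorem 1.2.1]{GLTZ}. Suppose that $n = \exp (G)$ is finite. By Proposition \ref{2.1}.2, we may assume that $H = \mathcal B (G)$.

Let $S \in \mathcal B (G)$ be nonempty with $|\mathsf L (S^n)| = 1$. The group $\langle \supp (S) \rangle$ is finite, and its elements have order at most $n$. By Proposition \ref{3.3}, $\supp (S)$ is half-factorial, whence $|\mathsf L (S^m)| = 1$ for all $m \in \N$. This shows that $\hf (H) \le n$.

Now suppose that some power of $S$ has more than one length. By what we have just proved, there are $k, \ell \in \mathsf L (S^n)$ with $k < \ell$. Let $N \in \N$, $q = \lfloor N/n \rfloor$, and $j \in \mathsf L (S^{N - qn})$. Then
\[
\{ j + qk + \nu (\ell - k) \mid \nu \in [0,q] \} \subset \mathsf L (S^N) \,,
\]
and so $|\mathsf L (S^N)| \ge q+1$.

Equality is attained by the standard examples, which were also used for the lower bound in \cite{GLTZ}. If $n \ge 3$, choose $g \in G$ of order $n$ and set $S = g (-g)$. The atoms over $\{ g, -g \}$ are $S$ and the two pure ones, whence $\mathsf L (S^N) = \{ N - \nu (n-2) \mid \nu \in [0,q] \}$. If $n = 2$, choose distinct nonzero $e_1, e_2 \in G$ and set $S = e_1 e_2 (e_1 + e_2)$. The atoms over $\supp (S)$ are $S$ and the three pure ones, whence $\mathsf L (S^N) = \{ N + \nu \mid \nu \in [0,q] \}$. In both cases $|\mathsf L (S^N)| = 1 + \lfloor N/n \rfloor$ for all $N$, and in particular $\hf (H) \ge n$.
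\end{proof}

For Theorem \ref{1.2} we need the following examples. In the case $q = 5$, the two atoms which are not pure already occur in the proof of \cite[Theorem 1.2.3]{GLTZ}.

\medskip
\begin{lemma} \label{4.1}
Let $q \ge 5$ be odd or let $q \in \{ 8, 12 \}$. Then there are an $m \in \N$ and a set $G_0 \subset C_q^m$ which is not half-factorial and satisfies $|\mathsf L \big( P (G_0) \big)| = 1$.
\end{lemma}

\begin{proof}
We set $(l,m) = (2, (q-1)/2)$ if $q$ is odd, $(l,m) = (3,3)$ if $q = 8$, and $(l,m) = (5,3)$ if $q = 12$. Then $\gcd (l,q) = 1$, $m \ge 2$, and $l + m < q$. Let $(e_1, \ldots, e_m)$ be a basis of $C_q^m$, define $e_0$ by $l e_0 = - (e_1 + \ldots + e_m)$, and set $G_0 = \{ e_0, \ldots, e_m \}$. These $m+1$ elements are distinct and have order $q$.

A sequence over $G_0$ has sum zero if and only if, for some $j$, the multiplicities of $e_1, \ldots, e_m$ are congruent to $j$ and the multiplicity of $e_0$ is congruent to $lj$ modulo $q$. Thus every atom which is not pure has the form
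\[
U (a,j) = e_0^a (e_1 \cdot \ldots \cdot e_m)^j \quad \text{with} \quad a, j \in [1, q-1] \quad \text{and} \quad a \equiv lj \pmod q \,,
\]
and $U (a,j)$ is an atom precisely if $(a,j)$ is minimal among these pairs in the componentwise order. The atom $U (l,1)$ satisfies $\{ q, l+m \} \subset \mathsf L \big( U (l,1)^q \big)$, so $G_0$ is not half-factorial.

The atoms $U (a,j)$ have support $G_0$. Therefore a factorization of $P (G_0)$ which contains a pure atom consists of pure atoms only, and it has length $m+1$. Every other factorization corresponds to a representation of $(q,q)$ as a sum of minimal pairs. We distinguish three cases.

\smallskip
\noindent
CASE 1: \, $q = 2m+1$.

The pairs are $(2j, j)$ with $j \in [1,m]$ and $(1 + 2i, m+1+i)$ with $i \in [0, m-1]$. The minimal ones are $(2,1)$ and $(1, m+1)$. They are linearly independent, so $(q,q) = m (2,1) + (1, m+1)$ is the only representation.

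\smallskip
\noindent
CASE 2: \, $q = 8$.

The minimal pairs are $(3,1)$ and $(1,3)$. Both have coordinate sum $4$, so every representation of $(8,8)$ has $4 = m+1$ summands.

\smallskip
\noindent
CASE 3: \, $q = 12$.

The minimal pairs are $(5,1)$, $(3,3)$, and $(1,5)$. All have coordinate sum $6$, so every representation of $(12,12)$ has $4 = m+1$ summands.

\smallskip
In each case we obtain $\mathsf L \big( P (G_0) \big) = \{ m+1 \}$.
\end{proof}

\medskip
\begin{proof}[Proof of Theorem \ref{1.2}]
1. One implication is trivial, and the other is Proposition \ref{3.3} with $B = S \cdot P (G_0)$.

\smallskip
2. (a) $\Rightarrow$ (b) \, Suppose that $n \notin \{2,3,4,6\}$. Then $n$ has a divisor $q$ such that $q \ge 5$ is odd or $q \in \{8, 12\}$. Since $C_q^m$ embeds into $C_n^m$, Lemma \ref{4.1} shows that (a) fails.

(b) $\Rightarrow$ (a) \, Suppose that $P = P (G_0)$ has a single length. Then the same holds for all zero-sum divisors of $P$. By Lemma \ref{2.2}, it suffices to show that no atom has cross number smaller than one. Assume to the contrary that an atom $A$ of minimal cross number has $\mathsf k (A) < 1$, and set $\alpha_g = \mathsf v_g (A) / \ord (g)$ for $g \in \supp (A)$. As in \cite{GLTZ}, we first observe that $\alpha_g < 1/2$ for all $g \in \supp (A)$. Indeed, otherwise $A^2 = g^{\ord (g)} W$ with a nonempty zero-sum sequence $W$, and $\mathsf k (W) = 2 \mathsf k (A) - 1 < \mathsf k (A)$. Since $n \alpha_g \in \N$, this rules out $n = 2$, and it leaves the following two cases.

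\smallskip
\noindent
CASE 1: \, There is a $q \in \{3,4,6\}$ such that $\alpha_g = 1/q$ for all $g \in \supp (A)$.

Then $A^q = P (\supp (A))$ divides $P$ and has the two lengths $q$ and $|\supp (A)| = q \, \mathsf k (A) < q$, a contradiction.

\smallskip
\noindent
CASE 2: \, $n = 6$, and $\supp (A) = G_1 \cup G_2$ with nonempty sets $G_1, G_2$ such that $\alpha_g = 1/3$ for $g \in G_1$ and $\alpha_g = 1/6$ for $g \in G_2$.

Then $A^3 = P (G_1) W$, where $W$ is a zero-sum sequence with $W^2 = P (G_2)$. Since $A^3$ divides $P$, we get $\mathsf L (W) = \{ 3 - |G_1| \}$, and since $W^2$ divides $P$, we get $2 (3 - |G_1|) = |G_2|$. Hence $\mathsf k (A) = |G_1|/3 + |G_2|/6 = 1$, a contradiction.
\end{proof}

\medskip
\begin{proof}[Proof of Theorem \ref{1.3}]
By Proposition \ref{2.1}.2, we may assume that $a = S$ is a zero-sum sequence over $G$, and we may suppose that it is nonempty. Set $d = \gcd \Delta \big( \mathsf L (S^N) \big)$. By definition, $d$ is a multiple of $d (S)$. On the other hand, $S^N$ is $d$-uniform, so all powers of $S$ are $d$-uniform by Proposition \ref{3.5}. Thus $d (S)$ is a multiple of $d$.
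\end{proof}

\smallskip
Our last result shows that the power $a^{\exp (G)}$ does not always determine $d (a)$. For $p = 5$ it says that $N = 5$ is not sufficient for the group $C_5^3$, whereas $N = 6$ is sufficient by Theorem \ref{1.3}.

\medskip
\begin{proposition} \label{4.2}
Let $p \ge 5$ be a prime. There is an $S \in \mathcal B (C_p^{p-2})$ with $d (S) = (p-3)/2$ such that
\[
\mathsf L (S^N) = \{ N - (p-3), N \} \quad \text{for all integers $N$ with} \quad p \le N < \frac{3 (p-1)}{2} \,.
\]
\end{proposition}

\begin{proof}
Let $G \cong C_p^{p-2}$ be the group of all maps $\F_p \to \F_p$ modulo the subgroup of affine maps. For $w \in \F_p$, let $g_w \in G$ be the class of the characteristic function of $\{w\}$. A nonzero affine map has at most one zero, so the elements $g_w$ are nonzero and pairwise distinct. We set $S = \prod_{w \in \F_p} g_w$ and $G_0 = \supp (S)$.

A sequence $C$ over $G_0$ has sum zero if and only if $w \mapsto \mathsf v_{g_w} (C) + p \Z$ is affine. Thus $\Gamma (G_0)$ is the group of affine maps. If $x \in \Gamma (G_0)$ is constant, then $R_x$ is a power of $S$. Otherwise, the multiplicities of $R_x$ are a permutation of $[0, p-1]$. In this case $\mathsf k (R_x) = (p-1)/2$, and $R_x$ is divisible neither by $S$ nor by $R_{x'}$ for a nonconstant $x' \ne x$. Hence the atoms are the pure ones and $S$, all of cross number one, and the sequences $R_x$ with $x$ nonconstant. A factorization of $C \in \mathcal B (G_0)$ with exactly $b$ atoms of the last kind has length
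\[
\mathsf k (C) - b \, \frac{p-3}{2} \,.
\]
Therefore $(p-3)/2$ divides $d (S)$. For nonconstant $x$, the sequence $R_x^2$ is the product of $R_{2x}$ and of pure atoms, so it has factorizations with $b = 2$ and with $b = 1$. Since it divides a power of $S$, we infer that $d (S) = (p-3)/2$.

Consider a factorization of $S^N$, where $p \le N < 3 (p-1)/2$. Comparing cross numbers gives $b (p-1)/2 \le N$, whence $b \le 2$. Since $[S^N]$ is constant, we have $b \ne 1$. The value $b = 0$ clearly occurs, and so does $b = 2$, because $R_x R_{-1-x} = S^{p-1}$ for every nonconstant $x$.
\end{proof}

\end{document}
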